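\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\large \bf Tunneling, Chaos and Imperfect Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The statistics of chaos-assisted tunneling are known when a reflection symmetry is exact and when it is absent. We solve the random matrix model for every degree of symmetry breaking in between. Coupling the even and odd chaotic states is proved to act on a tunneling doublet as a uniform absorption acts on a single chaotic cavity. This gives the full distribution of the doublet's effective Hamiltonian, and with it those of the splitting and the avoided crossing gap. The distribution of parity mixing is obtained at arbitrary regular-chaotic coupling. The mean tunneling contrast falls monotonically from $1$ to $1/2$, with a square root onset.
\end{abstract}

\maketitle

\section{Introduction}
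\label{intro}

A quantum state built on a regular torus is never quite confined to it. If a reflection carries the torus into a distinct partner and a chaotic sea lies between the two, amplitude can pass from one to the other by way of the chaotic eigenstates. This is chaos-assisted tunneling~\cite{btu,tu}; for reviews see Refs.~\cite{review,shudo}. Its splittings fluctuate strongly, and Leyvraz and Ullmo showed that in the random matrix model of Ref.~\cite{tu} they follow a Cauchy law~\cite{lu}.

No experiment has an exact symmetry. Tomsovic pointed out that none is needed if two parameters can be varied, one bringing two regular levels to a crossing and the other moving the chaotic levels past them~\cite{tomso,review}. When the sea keeps no trace of the symmetry, the gap at the crossing is an off-diagonal resolvent element of the Gaussian orthogonal ensemble (GOE), whose distribution was found by Fyodorov and Nock~\cite{fn}. Between these limits the sea consists of two coupled GOE blocks, the standard model of symmetry breaking~\cite{rp,gw}. To our knowledge no distribution of tunneling observables has been obtained there.

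The closest results concern coupled or nearly symmetric cavities. Tschersich and Efetov computed wavefunction intensities in two coupled billiards~\cite{te}. Conductances of double dots have been studied with Brownian motion ensembles~\cite{fp,dkb} and with models of a connecting resonance~\cite{ta}. Mart\'{\i}nez and Mello treated a symmetry broken only at the leads~\cite{mm}, and Whitney, Schomerus and Kopp treated internal breaking semiclassically~\cite{wsk}.

Here the whole crossover is solved. The algebraic tool is classical: the covariance of the Poisson kernel~\cite{hua,mps}, applied to Lorentzian Hamiltonians by Brouwer~\cite{brouwer}. Following an impedance from one cavity to the next is also a familiar idea~\cite{gao}. What is new is the resulting law for the coupled blocks, its proof for the GOE with a perturbation of full rank, and its consequences for tunneling. After some preliminaries, Sect.~\ref{absorption} proves the main theorem and Sect.~\ref{doublet} applies it to the doublet.

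\section{Preliminaries}
\label{prelim}

\subsection{The model}

Energies are measured in units of the mean spacing of the chaotic levels of one parity. There are $m$ regular states of each parity at the energy $E_R$. The usual doublet, $|\pm\rangle=(|L\rangle\pm|R\rangle)/\sqrt2$, has $m=1$. The Hamiltonian is
\begin{equation}
H=\begin{pmatrix}E_R& vA^T\\ vA& H_c\end{pmatrix},\qquad
H_c=\begin{pmatrix}H_+&V\\ V^T&H_-\end{pmatrix},\qquad
A=\begin{pmatrix}g_+&0\\0&g_-\end{pmatrix}.
\end{equation}
The real symmetric blocks $H_\pm$ describe the even and odd chaotic states. The matrices $g_\pm$ have $m$ columns of independent standard normal entries. The entries of $V$ are independent centered normal variables of variance $\Lambda$. All five matrices are independent, so only the eigenvalues of $H_\pm$ matter. At $\Lambda=0$ this is the model of Refs.~\cite{tu,lu} for a sea without transport barriers.

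The regular block of $(H-w)^{-1}$ is $[E_R-w-\Gamma K(w)]^{-1}$, where
\begin{equation}
\label{kmat}
K(w)={1\over\pi}A^T(H_c-w)^{-1}A,\qquad \Gamma=\pi v^2 .
\end{equation}
For $m=1$, and to leading order in $v$, the doublet is thus governed by $E_R-\Gamma K(E_R)$. Detuning the two tori adds a multiple of $\sigma_x$. The detuning and $E_R$ are the two parameters of Ref.~\cite{tomso}. In units of $\Gamma$, the splitting at zero detuning and the gap of the avoided crossing are, respectively,
\begin{equation}
s=\sqrt{(K_{11}-K_{22})^2+4K_{12}^2},\qquad d=|K_{11}-K_{22}| .
\end{equation}

\subsection{Level sequences}

For a finite random spectrum, let $n(x)$ be the number of levels between $0$ and $x$, counted negatively for $x<0$. We call a sequence of such spectra {\it admissible} if two conditions hold.
\begin{itemize}
\item[(a)] It converges locally, in law, to a stationary point process of unit density with infinitely many points.
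\item[(b)] The variables $\sup_x(1+|x|)^{-3/4}|n(x)-\bar n(x)|$ are tight, for some deterministic odd functions $\bar n$ with Lipschitz constant one.
\end{itemize}
We call it {\it chaotic} if the limit in (a) is the bulk GOE process. A fixed translation preserves admissibility and does not change the limit. By (b) and an integration by parts, there is a constant $\kappa$ such that, with probability as close to one as desired,
\begin{equation}
\label{rigid}
\#\{|\lambda_j|\le x\}\le\kappa x,\qquad
\Big|\sum_{x<|\lambda_j|\le 2x}\lambda_j^{-1}\Big|\le\kappa x^{-1/4}
\qquad\text{for all } x\ge1 .
\end{equation}

The center of the GOE spectrum is chaotic in this sense. So are the levels $(N/\pi)\tan(\phi_j/2)$ formed from the eigenphases of the $N$-dimensional circular orthogonal ensemble (COE). Condition (a) is classical~\cite{mehta}. For both ensembles, Najnudel and Vir\'ag proved $\langle|n(x)-\bar n(x)|^2\rangle\le c\ln(2+|x|)$ uniformly in $N$, with $\bar n$ the semicircular or uniform counting function~\cite{nv}. Chebyshev's inequality, summed over integer $x$, then gives (b). Poisson levels are admissible but not chaotic.

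\subsection{Matrix Cauchy distributions}

Let $C$ be a real symmetric $N\times N$ matrix with density proportional to $\det(1+C^2)^{-(N+1)/2}$. Equivalently, $(1+iC)(1-iC)^{-1}$ belongs to the COE. For a complex symmetric $Z=X+iY$ with $Y>0$, let ${\cal C}(Z)$ be the law of $M=X+Y^{1/2}CY^{1/2}$. Its density is the Poisson kernel
\begin{equation}
\label{poisson}
c_N\,{(\det Y)^{(N+1)/2}\over|\det(M-Z)|^{N+1}},\qquad c_2=\pi^{-2}.
\end{equation}
Two properties will be needed~\cite{hua,brouwer}. Suppose $M$ has law ${\cal C}(Z)$.
\begin{itemize}
\item[(i)] If $f$ is a real symplectic linear fractional map, then $f(M)$ has law ${\cal C}(f(Z))$.
\item[(ii)] If $F$ is real with independent columns, then $F^TMF$ has law ${\cal C}(F^TZF)$.
\end{itemize}
The first holds because ${\cal C}(Z)$ is the only probability measure invariant under the stabilizer of $Z$. The second reduces, by an affine change of variables, to the fact that principal submatrices of $C$ are of the same type as $C$.

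\section{Broken symmetry as absorption}
\label{absorption}

\noindent{\bf Theorem 1.} {\it Let the spectra of $H_+$ be chaotic and those of $H_-$ admissible, and fix $\Lambda>0$. Then
\begin{equation}
\label{zdef}
Z=\lim\,{1\over\pi}\,g_-^T(H_--i\pi\Lambda)^{-1}g_-
\end{equation}
exists in law. For every fixed real $E$, the matrix $K(E)$ converges in law to a matrix $K$ whose conditional law, given $Z$, is ${\cal C}(i1_m\oplus Z)$.}

\medskip
The matrix $Z$ is the Green function of the odd states alone, with a uniform absorption equal to the golden rule rate of transitions to the even states. No weak or strong coupling approximation is involved. For $m=1$ write $Z=z=x+iy$. The theorem then reads
\begin{equation}
\label{main}
K\stackrel{\rm law}{=}\begin{pmatrix}C_{11}&\sqrt y\,C_{12}\\ \sqrt y\,C_{12}&x+y\,C_{22}\end{pmatrix},
\qquad
y=\sum_j{\Lambda g_j^2\over\lambda_j^2+\pi^2\Lambda^2},
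\end{equation}
with $C$ independent of $z$. The sum runs over the limiting odd levels, and $\langle y\rangle=1$.

The proof has three steps. The first two show that $K(E)$ has a limit depending only on the two limiting point processes. This is in the spirit of Aizenman and Warzel's treatment of a single uncoupled spectrum~\cite{aw}; the added difficulty is that the norm of $V$ diverges. The third step evaluates the limit for one convenient sequence. In the first two steps $\Lambda=0$ is allowed, and both spectra need only be admissible.

\subsection{The distant levels}

Take $H_\pm$ diagonal, $E_R=0$ and $0\le v\le1$. Let $H_\ell$ be the restriction of $H$ to the regular states and the levels with $|\lambda_j|\le\ell$. Put $R_\ell=(H_\ell-i)^{-1}$, extended by zero. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\medskip\noindent{\bf Lemma.} {\it For every $\epsilon>0$ there is an $L$ such that
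$$\Pr\{\|(H-i)^{-1}-R_L\|_2>\epsilon\}\le\epsilon$$
for all $v\le1$ and all pairs of finite spectra obeying (\ref{rigid}) with a given $\kappa$.}

\medskip
To prove this, we add the levels one dyadic shell at a time. Constants $c$ depend only on $\kappa$, $\Lambda$ and $m$. For large $\ell$ write
$$
H_{2\ell}=\begin{pmatrix}H_\ell&B\\B^T&D+W\end{pmatrix},\qquad
G=(D+W-i)^{-1},\qquad \Sigma=BGB^T,\qquad R=R_\ell ,
$$
where $D$ is the diagonal matrix of the new levels. All dimensions are at most $c\ell$, and the off-diagonal entries are independent Gaussians of bounded variance. Hence $B$, $W$ and the off-diagonal part of $H_\ell$ have norms at most $c\sqrt\ell$, except with probability $ce^{-\ell}$.

On this event,
$$
\|G\|\le {2\over\ell},\qquad \|G\|_2^2\le {c\over\ell},\qquad
\|G-D^{-1}\|\le {c\over\ell^{3/2}},\qquad \|\Sigma\|\le c .
$$
By (\ref{rigid}), the trace of $G$ over the levels of either parity is therefore at most $c\ell^{-1/4}$ in modulus. By Weyl's inequality, the eigenvalues of $H_\ell$ lie within $c\sqrt\ell$ of its diagonal entries. Entries of modulus below $2c\sqrt\ell$ number $O(\sqrt\ell)$ and contribute at most one each to $\|R\|_2^2$. The others contribute a bounded total. Thus $\|R\|_2^2\le c\sqrt\ell$.

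Now fix $H_\ell$ and $W$ obeying these bounds, and average over $B$ without restriction. The variance of $B_{pj}$ depends on the new level $j$ only through its parity. So $\langle\Sigma\rangle$ is diagonal, with entries at most $c\ell^{-1/4}$. The $(p,q)$ entry of $R\Sigma R$ is a Gaussian quadratic form in $B$, with variance at most $c\,\|Re_p\|^2\|Re_q\|^2\|G\|_2^2$. Summing over $p$ and $q$,
$$
\langle\|R\Sigma R\|_2^2\rangle\le c\ell^{-1/2}\|R\|_2^2+c\|R\|_2^4\|G\|_2^2\le c\ell^{-1/2}\|R\|_2^2 .
$$
Consequently $\|R\Sigma R\|_2\le\ell^{-1/8}\|R\|_2$, except with probability $c\ell^{-1/4}$.

The upper left block $\tilde R$ of $R_{2\ell}$ has norm at most one and satisfies
$$\tilde R-R=(1+\tilde R\Sigma)R\Sigma R .$$
The other blocks are $-\tilde RBG$, its transpose, and $G+GB^T\tilde RBG$, where $\|BG\|\le c\ell^{-1/2}$. It follows that
\begin{equation}
\|R_{2\ell}-R_\ell\|_2\le c\,\ell^{-1/8}(1+\|R_\ell\|_2),
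\end{equation}
except with probability $c\ell^{-1/4}$.

Choose a power of two $L_0$ so large that the exceptional probabilities for dyadic $\ell\ge L_0$ sum to less than $\epsilon$. We have $\|R_{L_0}\|_2^2\le cL_0$, and $\prod(1+c\ell^{-1/8})$ converges over dyadic $\ell$. Off the exceptional events, $\|R_\ell\|_2$ is therefore bounded by a constant depending on $L_0$. The increments beyond a dyadic $L\ge L_0$ then sum to $O(L^{-1/8})$, which proves the lemma.

\subsection{The limit on the real axis}
\label{real}

Label the levels of each parity outward from the origin, so that all resolvents act on one Hilbert space. For fixed $L$, condition (a) implies that $R_L$ converges in law. By the lemma, $(H-i)^{-1}$ converges in law in the Hilbert-Schmidt norm. By the resolvent identity, so does $(H-w)^{-1}$ for ${\rm Im}\,w>0$. Interleaving two admissible sequences shows that the limit depends only on the limiting point processes.

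To recover $K(w)$ from the regular block, we need it to be tight. Take $\epsilon<1/4$ and the corresponding $L$. Then take $v$ so small that, with probability at least $1-\epsilon$, the regular block of $R_L$ lies within $1/4$ of $i$. With high probability the regular block of $(H-i)^{-1}$ lies within $1/2$ of $i$, and this gives $\Gamma\|K(i)\|\le3$. Since $K$ does not depend on $v$, the matrix $K(i)$ is tight.

The spectral decomposition of $H_c$ gives $\|K(w)-K(i)\|\le c_w\,{\rm tr\,Im}\,K(i)$. Hence $K(w)$ is tight, and converges in law, for every ${\rm Im}\,w>0$. The case without coupling $V$, at $w=i\pi\Lambda$, shows that the limit (\ref{zdef}) exists. By (\ref{rigid}) its imaginary part is the convergent sum over the limiting levels, and so is positive definite.

The same argument without the regular states shows that the eigenvalues of $H_c$ converge to a locally finite point process. Translating both spectra does not change this limit. It is therefore stationary, and almost surely has no point at the origin. Thus, for small $\delta$, with probability close to one $H_c$ eventually has no eigenvalue in $[-\delta,\delta]$. On that event the spectral decomposition gives
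$$
\|K(i\epsilon)-K(0)\|\le{2\epsilon\over\delta}\,{\rm tr\,Im}\,K(i\delta).
$$
Letting $\epsilon\to0$ and then $\delta\to0$, we find that $K(0)$ converges in law. Its limit again depends only on the two point processes. By translation, $K(E)$ has the same limit for every fixed $E$.

\subsection{A solvable chaotic sea}

Fix $H_-$ and $g_-$, and choose $H_+=(N/\pi)C$ of dimension $N$. Its levels are the COE levels of Sect.~\ref{prelim}. The even states enter $K(0)$ only through
$$
M={1\over\pi}P^TH_+^{-1}P=\begin{pmatrix}M_{00}&M_{01}\\M_{10}&M_{11}\end{pmatrix},
\qquad P=(g_+,\sqrt\pi\,V).
$$
The matrices $C^{-1}$ and $C$ have the same law. By (ii), the conditional law of $M$ given $P$ is ${\cal C}(iP^TP/N)$. As $N\to\infty$ with $H_-$ fixed, the law of large numbers turns this into ${\cal C}(i1_m\oplus i\pi\Lambda\,1)$.

Block inversion of $H_c$ gives $K(0)=F^T\hat MF$, with $F=1_m\oplus g_-/\sqrt\pi$ and
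\begin{equation}
\hat M=\begin{pmatrix}M_{00}+M_{01}JM_{10}&-M_{01}J\\-JM_{10}&J\end{pmatrix},
\qquad J=(H_--M_{11})^{-1}.
\end{equation}
The map $M\mapsto\hat M$ is symplectic. Indeed, regard $M$ as the Lagrangian plane $p=Mq$. The map first subtracts $H_-$ from $M_{11}$, and then replaces $(q_1,p_1)$ by $(p_1,-q_1)$. It sends $i1_m\oplus i\pi\Lambda\,1$ to $i1_m\oplus(H_--i\pi\Lambda)^{-1}$.

The map is continuous almost everywhere. By (i) and (ii), as $N\to\infty$ the conditional law of $K(0)$ therefore tends to
$$
{\cal C}\Big(i1_m\oplus{1\over\pi}g_-^T(H_--i\pi\Lambda)^{-1}g_-\Big).
$$
Finally, let $H_-$ run through the given sequence, and let $N$ grow fast enough that the error in this approximation vanishes. For this pair of sequences $K(0)$ has the limit stated in Theorem 1. By Sect.~\ref{real}, so does every pair with the same limiting processes. This completes the proof.

\section{The tunneling doublet}
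\label{doublet}

From now on $m=1$. Except in Sect.~\ref{signature}, both spectra are chaotic.

\subsection{The absorbing cavity}

The quantity $r=(1+iz)/(1-iz)$ is the reflection amplitude of an absorbing GOE cavity with one ideal channel. Put $\rho=|r|^2$, so that $y=(1-\rho)/|1+r|^2$.

The phase of $r$ is uniform and independent of $\rho$. This is well known~\cite{ssf}, and can be proved as follows. We may compute $z$ with $H_-=(N/\pi)C$. Set $U=(1+iC)(1-iC)^{-1}$, $u=g_-/|g_-|$, $\epsilon=\pi^2\Lambda/N$ and $\zeta=(1-\epsilon)/(1+\epsilon)$. Then
$$
z_N=i\,u^T{U+\zeta\over U-\zeta}\,u=i\epsilon+(1-\epsilon^2)\,u^T(C-i\epsilon)^{-1}u
$$
converges in law to $z$. With $Q=1-uu^T$, the expansion in first returns to $u$ gives
$$
{z_N-i\over z_N+i}=\sum_{k\ge1}\zeta^k\,u^TU^{-1}(QU^{-1})^{k-1}u .
$$
The COE is invariant under $U\mapsto\Phi U\Phi$ with $\Phi=Q+e^{i\phi}uu^T$. This substitution multiplies every term by $e^{-2i\phi}$, which proves the claim.

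All results below are therefore determined by the law of the single variable $\rho$. Savin, Sommers and Fyodorov derived that law by supersymmetry~\cite{ssf}. Their absorption parameter is $\gamma=4\pi^2\Lambda$, and their result is
\begin{equation}
\label{ssf}
\Pr\Big\{{\rho\over1-\rho}>\xi\Big\}={1+\xi\over2\pi}\,
\big(I_1^>I_2^<+I_1^<I_2^>+I_3^>I_4^<+I_3^<I_4^>\big).
\end{equation}
Here $I_k^<$ and $I_k^>$ are the integrals of $e^{-\gamma t/2}f_k(t)$ over $0<t<\xi$ and $t>\xi$, with
\begin{align*}
f_1&={\sqrt{t|t-\xi|}\over(1+t)^{3/2}}\Big(1-e^{-\gamma}+{1\over t}\Big),&
f_2&={(1+t)^{-3/2}\over\sqrt{t|t-\xi|}},\\
f_3&=\sqrt{|t-\xi|\over t(1+t)}\,\big[\gamma+(1-e^{-\gamma})(\gamma t-2)\big],&
f_4&={(1+t)^{-1/2}\over\sqrt{t|t-\xi|}}.
\end{align*}
Equation (\ref{ssf}) reduces our formulae to quadratures. None of the proofs depends on it.

We shall also need the variance of $y$. From (\ref{main}) and Parseval's identity,
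\begin{equation}
\label{var}
{\rm Var}\,y=\int_{-\infty}^\infty[2+{\cal K}(t)]\,e^{-4\pi^2\Lambda|t|}\,dt ,
\end{equation}
where ${\cal K}(t)$ is the form factor of the odd levels. For the GOE, ${\cal K}\le1$.

\subsection{Splittings and avoided crossings}

\noindent{\bf Theorem 2.} {\it The limiting density of $K$ is
\begin{equation}
\label{pk}
P(K)={{\cal W}(\tau)\over\pi^2\det(1+K^2)^{3/2}},\qquad \tau={4K_{12}^2\over\det(1+K^2)},
\end{equation}
where
\begin{equation}
{\cal W}(\tau)=\Big\langle(1-\rho)^{3/2}\,{}_2F_1\big(\tfrac32,\tfrac32;1;\rho(1-\tau)\big)\Big\rangle .
\end{equation}
Equivalently, let $\tau$ have density ${\cal W}(\tau)/(2\sqrt\tau)$ on $(0,1)$, and let $\alpha,\phi$ be independent uniform angles. Then
\begin{equation}
\label{polar}
K\stackrel{\rm law}{=}{\sin\alpha+\sqrt{1-\tau}\,\sin\phi\;\sigma_z+\sqrt\tau\;\sigma_x\over\cos\alpha+\sqrt{1-\tau}\,\cos\phi}.
\end{equation}}

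To see this, put $S=(1+iK)(1-iK)^{-1}$, for which $|S_{12}|^2=\tau$. The determinant formula for a rank one perturbation turns (\ref{poisson}), with center ${\rm diag}(i,z)$, into
$$
{1\over\pi^2\det(1+K^2)^{3/2}}\;{(1-\rho)^{3/2}\over|1-r^*S_{22}|^3}.
$$
Since $|S_{22}|^2=1-\tau$, averaging over the phase of $r$ produces the hypergeometric function. The same factor occurs for a cavity with direct reflection~\cite{mb}.

Next, write
$$S=e^{i\alpha}\big(\sqrt{1-\tau}\,e^{i\phi\sigma_z}+i\sqrt\tau\,\sigma_x\big).$$
In the COE the variables $\alpha$, $\phi$ and $\sqrt\tau$ are independent and uniform~\cite{mb}. The weight ${\cal W}$ changes only the law of $\tau$. Solving for $K$ gives (\ref{polar}) and proves the theorem.

The laws of both tunneling observables follow. The gap is
\begin{equation}
d\stackrel{\rm law}{=}{2\sqrt{1-\tau}\,|\sin\phi|\over|\cos\alpha+\sqrt{1-\tau}\cos\phi|}.
\end{equation}
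For the splitting, change variables in (\ref{pk}) to the eigenvalues $k$, $k+s$ and the eigenvector angle $\theta$. The Jacobian is $s$, so
\begin{equation}
\label{ps}
P(s)={s\over\pi^2}\int_{-\infty}^\infty dk\int_0^\pi d\theta\;
q^{-3/2}\,{\cal W}\Big({s^2\sin^22\theta\over q}\Big),
\qquad q=(1+k^2)\big(1+(k+s)^2\big).
\end{equation}
For every $\Lambda>0$ the asymptotic forms, as $s\to0$ and $\xi\to\infty$, are
\begin{equation}
\label{asym}
P(s)\sim{3\over8}\langle y^{3/2}\rangle\,s,\qquad
\Pr\{s>\xi\}\sim{4\over\pi\xi},\qquad
\Pr\{d>\xi\}\sim{8\,\langle\arccos\sqrt\tau\rangle\over\pi^2\xi}.
\end{equation}
Any symmetry breaking thus produces linear repulsion within the doublet. It leaves the tail of the splitting unchanged, but alters the tail of the gap.

The first form follows from (\ref{ps}) by dominated convergence, because ${\cal W}(\tau)\le{\cal W}(0)=\langle y^{3/2}\rangle$, which is finite by (\ref{var}). For the other two, set $\cos\psi=\sqrt{1-\tau}\cos\phi$. The eigenvalues of (\ref{polar}) are $\tan[(\alpha\pm\psi)/2]$, and each is standard Cauchy at fixed $\tau,\phi$. The conditional tails of $s$ and $d$ are therefore at most $8/(\pi\xi)$, so that the limit may be taken under the average. Now $s=2\sin\psi/|\cos\alpha+\cos\psi|$, and $\cos\alpha$ has density $1/(\pi\sin\psi)$ at $-\cos\psi$. This gives the tail of $s$. The tail of $d$ carries the extra factor $\sqrt{1-\tau}\,|\sin\phi|/\sin\psi$, whose mean over $\phi$ is $(2/\pi)\arccos\sqrt\tau$.

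The two known limits are recovered. As $\Lambda\to0$, we have $y\to0$ in probability (see Sect.~\ref{contrast}), and $x$ becomes standard Cauchy because the phase of $r$ is uniform. Then $s$ and $d$ both follow the Leyvraz-Ullmo law $4/[\pi(4+s^2)]$. As $\Lambda\to\infty$, Eq.~(\ref{var}) and the uniform phase give $z\to i$, so $K\to C$. By rotational invariance $d/2$ is then distributed as $|C_{12}|$, which is the Fyodorov-Nock law.

Theorem 2 has a second reading. If $H_\pm$ describe two cavities in series, $\tau$ is their conductance between ideal single-mode leads. Its density is ${\cal W}(\tau)/(2\sqrt\tau)$ at every coupling $\Lambda$.

\subsection{Parity mixing at any coupling}

The interpretation of $s$ and $d$ assumes small $v$. The next result does not. Write the components of the $n$th eigenvector of $H$ on $|+\rangle$ and $|-\rangle$ as $\sqrt{w_n}\,(\cos\theta_n,\sin\theta_n)$, with $\theta_n$ taken modulo $\pi$. Then $\sum_nw_n=2$. A sweep of the second control parameter is represented by drawing $E_R$ independently from a continuous density $h$ of compact support.

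\medskip\noindent{\bf Theorem 3.} {\it Fix any $v>0$, and give the $n$th eigenstate the weight $w_n/2$. Then the averaged joint distribution of $k=(E_R-E_n)/\Gamma$ and $\theta_n$ converges weakly to the density
\begin{equation}
\label{ptheta}
{p(\theta)\over\pi(1+k^2)},\qquad
p(\theta)={1\over\pi}\left\langle{y^{3/2}\over(\sin^2\theta+y\cos^2\theta)^2}\right\rangle .
\end{equation}}

The mixing angle is thus independent of the energy shift. Its law is the same for a sharp doublet as for one that has dissolved into the sea.

For the proof, choose the eigenvalues $k_a(E)$ and unit eigenvectors $u_a(E)$ of $K(E)$ analytically between the poles, and let $\theta_a(E)$ be the angle of $u_a(E)$. For all but countably many $E_R$, the eigenstates with $w_n>0$ correspond to the solutions of $E+\Gamma k_a(E)=E_R$. Their regular parts point along $u_a$. Normalizing the full eigenvector gives
$$1/w_n=1+\Gamma\,u_a^TK'u_a=1+\Gamma k_a' ,$$
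which is exactly the Jacobian from $E$ to $E_R$. Hence, for any continuous $f$ of compact support,
$$
\int dE_R\,h(E_R)\sum_nw_n\,f\Big({E_R-E_n\over\Gamma},\theta_n\Big)
=\int dE\sum_{a=1}^2h\big(E+\Gamma k_a(E)\big)\,f\big(k_a(E),\theta_a(E)\big).
$$
On the right, $E$ is confined to a bounded set. The integrand is a bounded function of $K(E)$, continuous away from degenerate matrices. By Theorem 1 the average tends to $\langle\sum_af(k_a,\theta_a)\rangle$, evaluated for the limiting $K$. Both measures have total mass two, so the convergence is weak.

It remains to integrate (\ref{poisson}) over the other eigenvalue, $k+t$, with the Jacobian $|t|$. We have $\det(K-{\rm diag}(i,z))=a+bt$, where
$$
a=(k-i)(k-z),\qquad b=(k-z)\sin^2\theta+(k-i)\cos^2\theta .
$$
The integral is elementary:
$$\int_{-\infty}^\infty{|t|\,dt\over|a+bt|^{3}}={2|a|\over({\rm Im}\,ab^*)^2}.$$
The density of $(k,\theta)$, normalized to one, is therefore
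\begin{equation}
\label{general}
{1\over\pi^2(1+k^2)}\left\langle{y_k^{3/2}\over(\sin^2\theta+y_k\cos^2\theta)^2}\right\rangle,
\qquad y_k={\rm Im}\,{1+kz\over k-z}={y\,(1+k^2)\over|k-z|^2}.
\end{equation}
The map $z\mapsto(1+kz)/(k-z)$ only changes the phase of $r$. So $y_k$ has the law of $y$, and (\ref{ptheta}) follows.

\subsection{Loss of tunneling contrast}
\label{contrast}

For small $v$ and zero detuning, a state started on one torus reaches the other with maximal probability $\cos^22\theta$. We call its mean $\Pi(\Lambda)$ the tunneling contrast. Substituting $t=\tan\theta$ in (\ref{ptheta}) and using
$$\int_{-\infty}^\infty{t^2\,dt\over(y+t^2)^2(1+t^2)}={\pi\over2\sqrt y\,(1+\sqrt y)^2},$$
we obtain
\begin{equation}
\Pi(\Lambda)=1-2\langle f(y)\rangle,\qquad f(y)={y\over(1+\sqrt y)^2}.
\end{equation}
The contrast is nonincreasing in $\Lambda$, it tends to $1/2$ as $\Lambda\to\infty$, and
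\begin{equation}
\label{onset}
\Pi(\Lambda)=1-4\sqrt{2\Lambda\over\pi}+O(\Lambda\ln^2\Lambda)\qquad(\Lambda\to0).
\end{equation}
The loss is of first order in the perturbation, although the mixing of two isolated levels would be of second order.

These statements rest on the concavity of $f$, whose derivative is $(1+\sqrt y)^{-3}$. Increasing $\Lambda$ convolves $y$, regarded as a stationary function of energy, with a Lorentzian. Jensen's inequality then gives the monotonicity. The limit $1/2$ follows from (\ref{var}).

For (\ref{onset}), let $f_j$ be the value of $f$ at the $j$th term of the sum in (\ref{main}), and put $a=\sqrt\Lambda\,|g|$ with $g$ standard normal. Since $f$ is subadditive,
$$
\langle f(y)\rangle\le\Big\langle\sum_jf_j\Big\rangle
\le\Big\langle\int{a^2\,d\lambda\over(|\lambda|+a)^2}\Big\rangle=2\langle a\rangle=2\sqrt{2\Lambda/\pi}.
$$
In the other direction, keep only the levels with $|\lambda_j|\le1$ and use
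$$f(y)\ge\max_jf_j\ge\sum_jf_j-\sum_{i<j}\sqrt{f_if_j}.$$
Because $(\lambda^2+\pi^2\Lambda^2)^{1/2}\le|\lambda|+\pi\Lambda$, the single sum has mean at least $2\langle a\rangle-2\pi\Lambda-2\langle a^2\rangle$. The GOE two-level correlation function is bounded, so the double sum has mean at most
$$c\,\Big\langle\int_{-1}^1{a\,d\lambda\over|\lambda|+a}\Big\rangle^2=O(\Lambda\ln^2\Lambda).$$
This proves (\ref{onset}).

\subsection{Sensitivity to the level statistics}
\label{signature}

Mouchet and Delande observed that the Cauchy law also fits near-integrable splittings, and so cannot identify chaos~\cite{md}. Indeed, it holds for very general spectra~\cite{aw}. Once the symmetry is broken, this insensitivity disappears.

Let the odd levels be any admissible sequence. Theorem 1 and Eq.~(\ref{general}) still hold. Weight (\ref{general}) by $\cos^2\theta$. At given $k$, the variable $\tan\theta$ is then distributed as $\sqrt{y_k}\,u$, with $u$ independent and of density $(2/\pi)(1+u^2)^{-2}$. The mean of $|u|^{2it}$ is a constant times a product of gamma functions at $\frac12+it$ and $\frac32-it$, and never vanishes. So the law of $K$ determines that of $y_k$ and, letting $k\to\infty$, that of $y$.

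By (\ref{var}), the statistics of the doublet therefore measure the Laplace transform of the odd levels' form factor at the point $4\pi^2\Lambda$. In particular, they distinguish Poisson from GOE levels at every $\Lambda>0$.

\section{Summary}

In the random matrix model of chaos-assisted tunneling, breaking the reflection symmetry of the sea is exactly equivalent to giving one parity sector an absorption $\gamma=4\pi^2\Lambda$. The Cauchy law of the symmetric system and the Fyodorov-Nock law of the asymmetric one are the two ends of the single family (\ref{pk}). This family gives the distribution of the gaps in the two-parameter test for any residual symmetry. The parity mixing has been found without assuming a weak regular-chaotic coupling.

These are theorems about the model. The coupling $v$ remains an input, and we have not derived the model from the dynamics. We have also assumed independent parity sectors, which excludes a strong partial barrier on the symmetry line. Treating such a barrier together with a broken symmetry is a natural next problem.

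\end{document}
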